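\documentclass[english,letterpaper,conference,compsocconf]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Pv}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\up}{\mathit{up}}
\newcommand{\gMax}{\textsc{Max}}
\newcommand{\gIf}{\textsc{If}}
\newcommand{\gBack}{\textsc{Back}}

\begin{document}

\title{Dynamic Controllability of Conditional Simple Temporal Networks is
PSPACE-complete on Three-Task Components: a Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Checking the dynamic controllability of a Conditional Simple Temporal Network is known to be PSPACE-complete. We prove that it remains so when the weights are $\pm1$, every label is a single literal, and the network is a disjoint union of paths on three tasks. None of these restrictions can be tightened. More generally: (1) for every bound on the size of the components, every bound on the length of the labels and every set of weights, we determine whether the problem is in P, coNP-complete or PSPACE-complete; (2) on every class of graphs closed under subgraphs, the problem is in P if the number of edges is bounded and PSPACE-complete otherwise; (3) polynomial space suffices for arbitrary real weights.
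\end{abstract}

\section{Introduction}

A \emph{Simple Temporal Network} (STN) \cite{DMP} asks for execution times of some tasks, subject to constraints $Y-X\le\delta$. The number $\delta$ is the \emph{weight} of the constraint. In a \emph{Conditional Simple Temporal Network} (CSTN) \cite{TVP}, each constraint also carries a \emph{label}, a conjunction of propositional literals, and is binding only if the label is true. The planner learns the value of a variable by executing the task that observes it. The network is \emph{dynamically controllable} if the planner can always meet the binding constraints while reacting only to past observations. The corresponding decision problem is called CSTN-DC.

STNs are solved in polynomial time \cite{DMP}. For CSTN-DC, Comin and Rizzi \cite{CoR} proved coNP-hardness and gave a pseudo-singly-exponential algorithm, and Hunsberger, Posenato and Combi \cite{HPC} gave a complete propagation algorithm. Cairo and Rizzi \cite{CR} then proved that the problem is PSPACE-complete. Their hard instances are connected networks with labels of three literals and with weights that grow with the input. Their algorithm requires weights in fixed-point precision; they announced an extension to real weights and left its proof for future work. Later papers showed that labels on tasks can be eliminated \cite{CHPR}, and extended PSPACE-completeness to networks with decisions \cite{Dec}, or with disjunctions and uncertain durations \cite{BW}. To our knowledge, PSPACE-hardness has not been established for any narrower class of CSTNs than that of \cite{CR}, and the border of the hard region has not been located.

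In this work we locate it. We show that CSTN-DC is PSPACE-complete for weights $\pm1$, single-literal labels, and connected components that are paths on three tasks. With components of two tasks, or with empty labels, or with only one of the two weights, the problem falls into P or coNP. This is one entry of the complete classification in Table~\ref{tab:main}. We also prove that, if labels and weights are left free, restricting the graph helps only when it bounds the total number of edges: stars and matchings are already PSPACE-hard.

\begin{table*}[t]
\centering
\caption{CSTN-DC with components of at most $\kappa$ tasks, labels of at most $L$ literals, and weights in $\Delta$ (Theorem~\ref{thm:tri}). Here $a$ ranges over the positive and $-b$ over the negative elements of $\Delta$.}
\label{tab:main}
\begin{tabular}{l|cccc}
 & no negative weight & negative but no positive weight & both signs, always $a\ge b$ & some $a<b$\\ \hline
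$\kappa=1$, or $L=0$, or $(\kappa,L)=(2,1)$ & P & P & P & P\\
$\kappa=2$ and $L\ge2$ & P & coNP-complete & coNP-complete & PSPACE-complete\\
$\kappa\ge3$ and $L\ge1$ & P & coNP-complete & PSPACE-complete & PSPACE-complete
\end{tabular}
\end{table*}

The main idea is that a constraint between two tasks can be enforced without connecting them, by making one component wait for an observation performed in another. That conflicting labeled constraints force an early observation is already exploited in \cite{CR}. Our encoding of quantifiers differs from theirs. It adapts the midpoint technique of Savitch \cite{Sav} and of Stockmeyer and Meyer \cite{SM}. Constraints guarded by universal variables have also been studied for quantified formulas, in \cite{FKK,Chen}.

Section~\ref{sec:back} fixes the definitions. Section~\ref{sec:hard} contains the reductions and Section~\ref{sec:alg} the algorithms, including the one for real weights; neither depends on the other. Section~\ref{sec:class} assembles the two classifications.

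\section{Background}\label{sec:back}

\subsection{CSTNs and dynamic controllability}

We use the model without labels on tasks \cite{CHPR}. The hardness results hold a fortiori when such labels are allowed.

\begin{defn}[CSTN]
A \emph{label} is a conjunction of literals on distinct variables, and $\lambda$ is the empty label. A \emph{CSTN} $\Gamma$ consists of a finite set $\T$ of tasks, a set $\Pv$ of propositional variables, distinct \emph{observation tasks} $O_p\in\T$ for $p\in\Pv$, and a finite set $\C$ of constraints $(Y-X\le\delta,\ell)$, where $X\ne Y$ are tasks and $\ell$ is a label.
\end{defn}

We rearrange inequalities freely; thus $(Y\ge X+b,\ell)$ has weight $-b$. Except in Section~\ref{sec:real}, weights are integers written in binary.

\begin{defn}[Strategy, viable, dynamic]
A \emph{scenario} is a map $s\colon\Pv\to\{0,1\}$. A \emph{strategy} assigns a real time $X(s)$ to each task $X$ in each scenario $s$. It is \emph{viable} if in each scenario it satisfies the constraints whose label is true. It is \emph{dynamic} if $X(s')=X(s)$ whenever $s'$ agrees with $s$ on all $p$ with $O_p(s)<X(s)$. A CSTN is \emph{dynamically controllable} (DC) if it has a viable dynamic strategy.
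\end{defn}

This is the formulation of \cite{CoR}. It is equivalent to that of \cite{CR}, by repeated use of Lemma~1 of that paper, of which the next lemma is a variant.

\begin{lem}\label{lem:flip}
Fix a dynamic strategy and a time $t$. Suppose that $s$ and $s'$ differ only on variables $p$ with $O_p(s)\ge t$. Then $X(s)=X(s')$ for every task with $\min(X(s),X(s'))\le t$.
\end{lem}
\begin{IEEEproof}
For $X(s)\le t$ this is the definition, so it suffices to show that the hypothesis is symmetric in $s,s'$. Among the variables on which they differ, let $p$ be one observed first in $s'$. The definition, applied to $O_p$ and $s'$, gives $O_p(s')=O_p(s)\ge t$.
\end{IEEEproof}

\begin{lem}[Forced observations]\label{lem:force}
Fix a dynamic strategy, and let $s,s'$ differ only on $p$. Then $O_p(s)=O_p(s')$. Call this time $t$.
\begin{enumerate}
\item[(a)] If $Y(s)-X(s)\ne Y(s')-X(s')$, then $t<\max(X(s),Y(s))$.
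\item[(b)] If $X(s)<Y(s)$ and $Y(s')\le X(s')$, then $t<X(s)$ and $t<Y(s')$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
The first claim and (a) are immediate from the definition. For (b) we use Lemma~\ref{lem:flip}. If $X(s)\le t$, then $Y(s')\le X(s')=X(s)\le t$, so $Y(s)=Y(s')\le X(s)$, a contradiction. Hence $t<X(s)<Y(s)$, and then $Y(s')>t$ too.
\end{IEEEproof}

\subsection{Restricted networks}

\begin{defn}[Constraint graph, restricted problem]
The \emph{constraint graph} is the simple undirected graph on $\T$ in which two tasks are adjacent if some constraint involves both. For $1\le\kappa\le\infty$, $0\le L\le\infty$ and $\Delta\subseteq\mathbb Z$, the problem CSTN-DC$(\kappa,L,\Delta)$ is CSTN-DC on inputs guaranteed to have connected components of at most $\kappa$ tasks, labels of at most $L$ literals, and weights in $\Delta$.
\end{defn}

We use the upper bound of Cairo and Rizzi as a black box: \emph{CSTN-DC with integer weights written in binary is in PSPACE} \cite[Theorem~2]{CR}.

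\section{Hardness}\label{sec:hard}

We reduce from the PSPACE-complete problem \cite{SM} of evaluating
\[\Phi=Q_1x_1\cdots Q_nx_n\,\varphi,\]
where each $Q_i$ is $\exists$ or $\forall$, and $\varphi$ is a 3CNF with $m\ge1$ clauses, each on three distinct variables. Given values of $x_1,\dots,x_i$, we write $\Phi_i$ for the formula left after substituting them and removing their quantifiers.

\subsection{Warm-up: strict constraints}

A \emph{strict network} is defined like a CSTN, but its constraints have the form $(Y>X+c,\ell)$. We call $X$ the \emph{tail} and $Y$ the \emph{head} of the constraint. Viable and dynamic strategies are defined as before.

Fix a unit $u>0$. The strict network $S_\Phi$ has tasks $A_i,B_i$ for $0\le i\le n$, a task $O_i$ observing $x_i$ for $1\le i\le n$, and a task $C_i$ whenever $Q_i=\exists$. For $v\in\{0,1\}$, define a pair of tasks
\[
(E_i^v,F_i^v)=\begin{cases}
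(A_{i-1},B_{i-1})&\text{if }Q_i=\forall,\\
(A_{i-1},C_i)&\text{if }Q_i=\exists,\ v=0,\\
(C_i,B_{i-1})&\text{if }Q_i=\exists,\ v=1.
\end{cases}
\]
The constraints are:
\begin{itemize}
\item $A_0>B_0$, with empty label;
\item $O_i>A_{i-1}$, $O_i>B_{i-1}$ and, if $C_i$ exists, $O_i>C_i$, with empty label;
\item $A_i>E_i^v+u$ and $F_i^v>B_i-u$, labeled by the literal saying that $x_i=v$;
\item $B_n>A_n$, labeled by the negation of a clause, once for each clause.
\end{itemize}
Every task is a head, and no $O_i$ is a tail. The planner starts with $A_0$ after $B_0$ and must be able to reverse this order if $\varphi$ turns out false. By placing $C_i$, the planner obtains the reversal for one value of $x_i$ and plays on with the other.

\begin{lem}\label{lem:strict}
If $\Phi$ is false, then $S_\Phi$ is not DC. If $\Phi$ is true, then $S_\Phi$ has a viable dynamic strategy with all times in $(0,(n+1)u)$.
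\end{lem}
\begin{IEEEproof}
By scaling, take $u=1$. Given a viable dynamic strategy, we show by downward induction on $i$ that $A_i(s)<B_i(s)$ whenever $\Phi_i$ is false under $s$. For $i=0$ this implies that $\Phi$ is true, since $A_0>B_0$.

For $i=n$, use the constraint of a violated clause. Now let $\Phi_{i-1}$ be false under $s$, and let $s^v$ be $s$ with $x_i$ set to $v$. The tasks $E_i^v,F_i^v$ precede $O_i$, so their times in $s$ and $s^v$ coincide. If $\Phi_i$ is false under $s^v$, then
\[E_i^v(s)+1<A_i(s^v)<B_i(s^v)<F_i^v(s)+1.\]
If $Q_i=\forall$, this applies to some $v$ and gives $A_{i-1}(s)<B_{i-1}(s)$. If $Q_i=\exists$, it applies to both values and gives $A_{i-1}(s)<C_i(s)<B_{i-1}(s)$.

Conversely, let $\Phi$ be true. We schedule
\[O_i=i,\quad A_i=i+\alpha_i,\quad B_i=i+\beta_i,\quad C_{i+1}=i+\gamma_{i+1},\]
where $\alpha_i,\beta_i,\gamma_{i+1}\in(0,1)$ depend only on $x_1,\dots,x_i$. Such a strategy is dynamic and satisfies the constraints on $O_i$. We maintain the invariant that $\alpha_i<\beta_i$ or $\Phi_i$ is true, starting from $\alpha_0=2/3$ and $\beta_0=1/3$.

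If $Q_i=\exists$, choose $\gamma_i$ as follows. If $\alpha_{i-1}<\beta_{i-1}$, put it strictly between them. Otherwise some value $w$ of $x_i$ makes $\Phi_i$ true; take $\gamma_i<\beta_{i-1}$ if $w=0$, and $\gamma_i>\alpha_{i-1}$ if $w=1$. For either quantifier, let $v$ be the observed value of $x_i$, and let $e,f$ be the fractional parts of the times of $E_i^v,F_i^v$. In every case, $e<f$ or $\Phi_i$ is true. Choose $\alpha_i\in(e,1)$ and $\beta_i\in(0,f)$, with $\alpha_i<\beta_i$ if $e<f$. This satisfies the two constraints labeled by $x_i=v$ and preserves the invariant. For $i=n$, the invariant gives the clause constraints.
\end{IEEEproof}

\subsection{Gates}

Fix positive integers $a,b$. We realize certain strict networks with the weights $a$ and $-b$ in two ways: \emph{type~I} uses paths on three tasks, and \emph{type~II} uses single edges. Put $\mu=2$ for type~I and $\mu=1$ for type~II.

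\begin{defn}[Gate, circuit]
A \emph{gate} with output $Y$ is one of the following groups of strict constraints, whose tails are its \emph{inputs}:
\begin{itemize}
\item \gMax: $(Y>Z_1+b,\lambda)$ and $(Y>Z_2+b,\lambda)$;
\item \gIf: $(Y>Z+\mu b,l)$, where $l$ is a literal;
\item \gBack: $(Y>Z-a,\lambda)$.
\end{itemize}
Their \emph{lags} are $b$, $\mu b$ and $-a$. A \gMax{} gate with $Z_1=Z_2$ is a \emph{delay}. A \emph{circuit} is a strict network made of gates, in which each task is the output of at most one gate and no input is an observation task. Its tasks are called \emph{nodes}. Cycles are allowed.
\end{defn}

We turn a circuit into a CSTN. Keep its nodes and variables, and delete its constraints. Let every node that is an input observe a fresh variable, its \emph{signal}. For each gate, add the fresh auxiliary tasks and the constraints shown in Table~\ref{tab:gates}. The inputs do not occur in these constraints; only their signals do. Hence the output and the auxiliary tasks of a gate form a connected component by themselves.

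\begin{table*}[t]
\centering
\caption{Realization of a gate with output $Y$. The inputs $Z,Z_1,Z_2$ observe $q,q_1,q_2$. The symbol $[U\prec_q V]$ stands for the two constraints $(V\ge U+b,\,q)$ and $(U\ge V+b,\,\neg q)$. In the last column, $z,z_i,y$ are the times of $Z,Z_i,Y$.}
\label{tab:gates}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll|l|l}
type & gate & constraints & times of the auxiliary tasks\\ \hline
I & \gMax & $[W_1\prec_{q_1}Y]$, \ $[W_2\prec_{q_2}Y]$ & $W_i=z_i+\eta$ if $q_i$, else $y+b$\\
I & \gIf & $[W\prec_q X]$, \ $(Y\ge X+b,\,l)$ & $(W,X)=(z+\eta,\,z+\eta+b)$ if $q$, else swapped\\
I & \gBack & $[X\prec_q W]$, \ $(X\le Y+a,\,q)$ & $(X,W)=(z+\eta,\,z+\eta+b)$ if $q$, else swapped\\ \hline
II & \gMax & $(Y\ge W+b,\,q_1\wedge q_2)$, \ $(W\ge Y+b,\,\neg q_i)$ for $i=1,2$ & $W=\max(z_1,z_2)+\eta$ if $q_1\wedge q_2$, else $y+b$\\
II & \gIf & $(Y\ge W+b,\,l\wedge q)$, \ $(W\ge Y+b,\,\neg q)$ & $W=z+\eta$ if $q$, else $\max(y+b,\,z+\eta)$\\
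II & \gBack & $(W\le Y+a,\,q)$, \ $(W\ge Y+b,\,\neg q)$ & $W=z+\eta$ if $q$, else $\max(y+b,\,z+\eta)$
\end{tabular}
\end{table*}

\begin{lem}\label{lem:gates}
A circuit is DC iff its type~I realization is DC. The same holds for type~II, provided that $a<b$ or there is no \gBack{} gate.
\end{lem}
\begin{IEEEproof}
Take a viable dynamic strategy for the realization. Restrict it to the nodes, and to the scenarios in which all signals are true. The result is a dynamic strategy for the circuit. To prove it viable, compare such a scenario with the one in which a single signal is flipped.

In a \gMax{} gate, flipping $q_i$ reverses the order of $Y$ and $W_i$ (in type~II, of $Y$ and $W$). Lemma~\ref{lem:force}(b) gives $Z_i<W_i\le Y-b$ (respectively, $Z_i<W\le Y-b$). In an \gIf{} gate with $l$ true, it gives in the same way $Z<W\le Y-\mu b$. In a \gBack{} gate of type~I, it gives $Z<X\le Y+a$. In a \gBack{} gate of type~II, flipping $q$ moves $W-Y$ from at most $a$ to at least $b>a$. Lemma~\ref{lem:force}(a) then gives $Z<\max(W,Y)\le Y+a$.

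Conversely, take a viable dynamic strategy for the circuit. There are finitely many scenarios, so some $\eta>0$ is smaller than the slack of every binding constraint in every scenario. Keep the times of the nodes, ignoring the signals, and schedule the auxiliary tasks by the last column of Table~\ref{tab:gates}. In each row the constraints hold by the choice of $\eta$.

It remains to check that the auxiliary tasks are dynamic. The rule for such a task reads one or two signals and accordingly selects one of two expressions. Both expressions exceed the times at which those signals are observed; for $y+b$ in a \gMax{} gate, this is because $y>z_i$. Each expression also exceeds the time of every node occurring in it. Thus the variables observed before the task determine both the selected expression and its value.
\end{IEEEproof}

\subsection{Reduction for small components}

\begin{lem}\label{lem:wire}
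For fixed $a,b,\mu$, one can construct from $\Phi$, in polynomial time, a circuit that is DC iff $\Phi$ is true. Each of its nodes is the output of exactly one gate.
\end{lem}
\begin{IEEEproof}
Take $S_\Phi$ with $u=ab$. Let $r$ be its number of constraints, and put $\tau=(n+1)u$ and $H=n+r+9$. Keep the tasks of $S_\Phi$ as nodes.

For each constraint $(Y>X+cu,\ell)$, where $c\in\{-1,0,1\}$, build a chain of gates starting at $X$: first some delays, then one \gIf{} gate for each literal of $\ell$. Merge the ends of all the chains with head $Y$ by a binary tree of \gMax{} gates, and call its root $R_Y$. Connect $R_Y$ to $Y$ by a chain of $Hb$ \gBack{} gates, whose total lag is $-Hu$.

Choose the number of delays in each chain so that the lags from $X$ to $R_Y$ add up to $(H+c)u$, which is a multiple of $b$. The \gIf{} gates and the tree contribute at most $(r+6)b$. So the number of delays is at least
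\[(H-1)a-r-6\ge(n+2)a,\]
and their total lag exceeds $\tau$. Since no $O_i$ is a tail, we obtain a circuit.

When $\ell$ is true, the inequalities along the route from $X$ to $Y$ add up to $Y>X+cu$. So a viable dynamic strategy for the circuit restricts to one for $S_\Phi$, and then $\Phi$ is true by Lemma~\ref{lem:strict}.

Conversely, let $\Phi$ be true, and take the strategy of Lemma~\ref{lem:strict}. Fix a small $\theta\in(0,a)$. Schedule the output of a \gMax{} gate $b+\theta$ after its last input. Schedule the output of an \gIf{} gate $\mu b+\theta$ after its input if the literal is true, and at time $\tau+b$ otherwise. On the chain of \gBack{} gates, schedule the node $j$ steps before $Y$ at time $Y+j(a-\theta)$, for $0\le j<Hb$.

Each new node is either at a fixed positive distance after a task of $S_\Phi$, or later than $\tau$, when all variables are known. Hence the strategy is dynamic. All constraints hold by construction, except possibly that of the \gBack{} gate with input $R_Y$, which requires
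\begin{equation}\label{eq:back}
R_Y<Y+Hu-(Hb-1)\theta.
\end{equation}
As $\theta\to0$, the time of $R_Y$ tends to a maximum over the constraints with head $Y$. One with a true label contributes $X+(H+c)u<Y+Hu$. One with a false label contributes at most $\tau+(r+7)b<Hu<Y+Hu$. So \eqref{eq:back} holds in all scenarios once $\theta$ is small enough.
\end{IEEEproof}

Without \gBack{} gates, we can still build the ring of clauses used by Comin and Rizzi \cite{CoR}.

\begin{lem}\label{lem:ring}
From a 3CNF $\varphi$ one can construct, in polynomial time, a circuit without \gBack{} gates that is DC iff $\varphi$ is unsatisfiable.
\end{lem}
\begin{IEEEproof}
The variables are observed by isolated nodes. Take nodes $Z_1,\dots,Z_m$ and put $Z_0=Z_m$. For clause $j$, attach to $Z_{j-1}$ one \gIf{} gate for each literal, and merge their outputs into $Z_j$ by two \gMax{} gates. A satisfying scenario would force $Z_0<Z_1<\dots<Z_m=Z_0$. If there is none, observe all variables at time $0$. Some clause is violated, so the binding constraints form an acyclic digraph. Execute the other nodes in topological order at times $3b,6b,\dots$.
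\end{IEEEproof}

\begin{thm}\label{thm:small}
Let $a,b$ be positive integers.
\begin{enumerate}
\item[(a)] CSTN-DC is PSPACE-hard for weights in $\{a,-b\}$, labels of one literal, and constraint graphs that are disjoint unions of three-vertex paths.
\item[(b)] If $a<b$, it is PSPACE-hard for weights in $\{a,-b\}$, labels of at most two literals, and constraint graphs that are perfect matchings.
\item[(c)] CSTN-DC$(3,1,\{-b\})$ and CSTN-DC$(2,2,\{-b\})$ are coNP-hard.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Apply Lemma~\ref{lem:gates} to the circuits of Lemmas~\ref{lem:wire} and~\ref{lem:ring}. The weight $a$ occurs only in \gBack{} gates.
\end{IEEEproof}

\begin{rem}
In (a), each ordered pair of tasks carries at most one constraint. The graph can also be made a single path: join consecutive components through a new task, constrained to come at least $b$ after an end of each. These tasks can always be executed last.
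\end{rem}

\subsection{Reduction for stars}

In a star there is no room for gates. We make the planner pack many possible times of the center into a short interval.

Let $N=n+m$, and add variables $x_{n+1},\dots,x_N$. Define sets of labels $\Lambda_i$. For $i\le n$, let $\Lambda_i=\{\lambda\}$ if $Q_i=\forall$, and $\Lambda_i=\emptyset$ if $Q_i=\exists$. Let $\Lambda_{n+j}$ consist of the three literals of clause $j$. A string $h\in\{0,1\}^{i-1}$, read as an assignment to $x_1,\dots,x_{i-1}$, \emph{splits} if it makes some label of $\Lambda_i$ true. Put $w(h)=1$ if $|h|=N$, and otherwise
\[
w(h)=\begin{cases}w(h0)+w(h1)&\text{if $h$ splits},\\ \max(w(h0),w(h1))&\text{if not}.\end{cases}
\]
Let $K=2^{m+k}$, where $k$ is the number of universal quantifiers, and let $\epsilon$ be the empty string.

If $|h|=n$, then $w(h)$ is $2$ raised to the number of clauses satisfied by $h$. A sum attains its largest possible value iff both terms do, and a maximum iff one term does. By downward induction, $w(\epsilon)\le K$, with equality iff $\Phi$ is true.

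The network has center $Z$ and leaves $A$, $C_i$, $O_i$ for $1\le i\le N$, where $O_i$ observes $x_i$. With $M=K+2$ and $d_i=(N+1-i)M$, its constraints are
\begin{align*}
&(Z\ge A+d_0+1,\ \lambda), &&(Z\le A+d_0+K-1,\ \lambda),\\
&(Z\le C_i+d_i,\ \neg x_i), &&(Z\ge C_i+d_i+1,\ x_i),\\
&(O_i\ge Z-d_i-K,\ \lambda), &&(O_i\ge Z-d_i,\ \ell)\text{ for }\ell\in\Lambda_i.
\end{align*}

\begin{lem}\label{lem:star}
This network is DC iff $w(\epsilon)\le K-1$.
\end{lem}
\begin{IEEEproof}
Take a viable dynamic strategy. Let $D(h)$ be one plus the diameter of the set of times $Z(s)$, for $s$ extending $h$. The task $A$ precedes every $O_i$, so its time is constant, and $D(\epsilon)\le K-1$. We show that $D\ge w$.

Clearly $D(h)=1$ for $|h|=N$, and $D(h)\ge\max(D(h0),D(h1))$ for $|h|<N$. Suppose that $h\in\{0,1\}^{i-1}$ splits, and let $s$ extend $h1$. For every $j\ge i$ we have
\[C_i(s)<Z(s)-d_i\le O_j(s).\]
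So $C_i$ has the same time $c$ in all extensions of $h$. Then $Z\le c+d_i$ in the extensions of $h0$, and $Z\ge c+d_i+1$ in those of $h1$. Hence $D(h)\ge D(h0)+D(h1)$, and induction gives $D\ge w$.

Conversely, let $w(\epsilon)\le K-1$. Put $z(\epsilon)=1$ and $z(h0)=z(h)$. Put $z(h1)=z(h)+w(h0)$ if $h$ splits, and $z(h1)=z(h)$ otherwise. Along any scenario, the intervals $[z(h),z(h)+w(h)-1]$ are nested and lie in $[1,K-1]$. Schedule $A=0$ and $Z=d_0+z(s)$, so that $Z-d_i=iM+z(s)$. Let $h$ be the first $i-1$ bits of $s$.
\begin{itemize}
\item If $h$ splits, set $C_i=iM+z(h1)-1$ and $O_i=iM+K$. The constraints on $C_i$ hold because $z(s)<z(h1)$ exactly when $x_i=0$.
\item Otherwise, set $O_i=iM-1$, which is allowed since all labels in $\Lambda_i$ are false. Set $C_i=iM$ if $x_i=1$, and $C_i=iM+K$ if $x_i=0$.
\end{itemize}
All constraints are satisfied. The tasks $C_i,O_i$ lie in $[iM-1,iM+K]$. These windows are disjoint, increasing, and earlier than $Z$. Moreover, $C_i$ depends on $x_i$ only when it follows $O_i$. So the strategy is dynamic.
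\end{IEEEproof}

\begin{thm}\label{thm:star}
CSTN-DC is PSPACE-hard for labels of at most one literal and constraint graphs that are stars.
\end{thm}
\begin{IEEEproof}
The weights have $O(n+m)$ bits. By Lemma~\ref{lem:star}, the network is DC iff $\Phi$ is false, and PSPACE is closed under complement.
\end{IEEEproof}

\section{Algorithms}\label{sec:alg}

\subsection{Two-task components with single literals}

Assume $\kappa=2$ and $L=1$. Read the constraints of a component $\{X,Y\}$ as lower and upper bounds on $Y-X$. If a lower bound exceeds an upper bound and their labels are consistent, the network is not DC, and we reject it. Assume that this happens in no component.

Let $\lo$ be the largest lower bound and $\up$ the smallest upper bound, with infinite values if there is none. If $\lo\le\up$, one constant difference satisfies all the constraints. Otherwise we call the component a \emph{switch}. Exchanging $X$ and $Y$ if needed, we assume $\lo>0$.

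Two labels of at most one literal are inconsistent only if they are complementary. So in a switch there is a literal $l$, on a variable $p$, such that every lower bound above $\up$ has label $l$, and every upper bound below $\lo$ has label $\neg l$. Consequently, all constraints of the switch are met by taking $Y-X=\lo$ when $l$ is true, and $Y-X=\up$ when it is false.

The \emph{dependency digraph} has vertex set $\T$. For each switch it has two arcs, from $O_p$ to $X$ and to $Y$, of lengths
\[d(X)=-\up,\qquad d(Y)=\lo-\max(\up,0).\]
Loops are possible, and every vertex has in-degree at most one.

\begin{lem}\label{lem:dep}
The network is DC iff every cycle of the dependency digraph has negative length.
\end{lem}
\begin{IEEEproof}
Take a viable dynamic strategy and a switch. Let $s,s'$ differ only on $p$, with $l$ true in $s$, and put $t=O_p(s)=O_p(s')$. We claim that
\begin{equation}\label{eq:dep}
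X(s')>t+d(X),\qquad Y(s)>t+d(Y).
\end{equation}
If $\up\le0$, Lemma~\ref{lem:force}(b) gives $X(s)>t$ and $Y(s')>t$, and \eqref{eq:dep} follows from the two tightest bounds. If $\up>0$, Lemma~\ref{lem:force}(a) gives $t<\max(X(s'),Y(s'))\le X(s')+\up$. Then also $X(s)>t-\up$, since otherwise Lemma~\ref{lem:flip} would give $X(s')=X(s)\le t-\up$. So $Y(s)>t-\up+\lo$, proving \eqref{eq:dep}.

Thus each arc from $O_p$ to a task $V$ comes with a value of $p$ under which $V>O_p+d(V)$. The arcs of a cycle have distinct tails, hence distinct variables, so one scenario has all these values. Adding the inequalities shows that the cycle has negative length.

Conversely, suppose that all cycles are negative. Then there are $\eta>0$ and $\pi\colon\T\to\mathbb R$ with $\pi(V)\ge\pi(O_p)+d(V)+\eta$ on every arc. For a switch, put $t=\pi(O_p)+\eta$ and schedule $(X,Y)$ as follows:
\[
\begin{array}{c|cc}
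 & l\text{ true} & l\text{ false}\\ \hline
\up\le0 & (t,\ t+\lo) & (t-\up,\ t)\\
\up>0 & (t-\up,\ t-\up+\lo) & (t-\up,\ t)
\end{array}
\]
Give every other component a constant feasible schedule, shifted so that each of its tasks $V$ comes before $\pi(V)$. This strategy is viable, and it executes every task $V$ no later than $\pi(V)$. A task whose time depends on $p$ is executed no earlier than $t>\pi(O_p)$. So the strategy is dynamic.
\end{IEEEproof}

\begin{thm}\label{thm:P}
CSTN-DC$(2,1,\mathbb Z)$ is in P.
\end{thm}
\begin{IEEEproof}
The dependency digraph is built in polynomial time, and its cycles are vertex-disjoint. Apply Lemma~\ref{lem:dep}.
\end{IEEEproof}

\subsection{Networks where greedy execution works}

A \emph{position} is a pair $(R,h)$, where $R$ is a non-empty set of tasks and $h$ assigns the variables observed outside $R$. A constraint is \emph{live} in this position if both its tasks are in $R$ and its label is consistent with $h$.

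\begin{lem}[First move]\label{lem:first}
For every dynamic strategy and position $(R,h)$, there are a time $t$ and a non-empty $S\subseteq R$ with the following property. In every scenario extending $h$, the tasks of $S$ are executed at $t$ and those of $R\setminus S$ after $t$.
\end{lem}
\begin{IEEEproof}
Let $t$ be the least time of a task of $R$ over the scenarios extending $h$, attained in $s$. Any other such scenario differs from $s$ only on variables observed in $R$, hence not before $t$. Apply Lemma~\ref{lem:flip}.
\end{IEEEproof}

\begin{thm}\label{thm:coNP}
CSTN-DC$(\kappa,L,\Delta)$ is in coNP if
\begin{enumerate}
\item[(a)] $\Delta$ has no positive element, or
\item[(b)] $\kappa=2$, and $a\ge b$ for all positive $a$ and negative $-b$ in $\Delta$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
(a) All constraints have the form $Y\ge X+w$ with $w\ge0$. In a position $(R,h)$, call a non-empty $S\subseteq R$ \emph{free} if every live constraint with $Y\in S$ has $X\in S$ and $w=0$. We claim that the network is DC iff every position has a free set.

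If the network is DC, the set $S$ of Lemma~\ref{lem:first} is free. Indeed, given a live constraint with $Y\in S$, extend $h$ so that its label is true. Then $t=Y\ge X+w\ge t+w$, which forces $X\in S$ and $w=0$.

Conversely, let the planner work in rounds, separated by more than the largest $w$. In each round, $R$ is the set of pending tasks, $h$ is what has been observed, and a free set is executed at one instant. Consider a binding constraint in the round in which $Y$ is executed. Either $X$ was executed in an earlier round, or the constraint is live. In both cases it is satisfied.

A position without a free set is therefore a certificate of non-controllability. It can be checked in polynomial time. For $Y\in R$, take the smallest set that contains $Y$ and is closed under passing from the head to the tail of a live constraint. If a free set exists, one of these sets is free.

(b) Consider only positions in which $R$ is a union of components. Call a component in $R$ \emph{free} if one schedule satisfies all its live constraints. If each such position has a free component, the planner executes free components one after another, and the network is DC.

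Conversely, let the network be DC. Take $t,S$ from Lemma~\ref{lem:first}, and $X\in S$. If the component of $X$ is not free, it has live constraints $Y-X\le\delta$ and $X-Y\le\delta'$ with $\delta+\delta'<0$. The hypothesis on $\Delta$ implies $\delta,\delta'\le0$. An extension of $h$ in which the first is binding shows that $\delta=0$ and $Y\in S$. One in which the second is binding then gives $0\le\delta'<0$, which is absurd. So a position without a free component is a certificate, again checkable in polynomial time.
\end{IEEEproof}

\subsection{Real-valued CSTNs}\label{sec:real}

Let $\delta\in\mathbb R^{m}$ be the vector of the weights, where now $m=|\C|$, and put $N=2^{|\Pv|}|\T|$. A \emph{test} is a vector $z$ of $m$ non-negative integers with sum at most $N$. Its \emph{outcome} is the sign of $z\cdot\delta$.

\begin{lem}\label{lem:sign}
If two CSTNs differ only in their weights and every test has the same outcome on both, then one is DC iff the other is.
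\end{lem}
\begin{IEEEproof}
A strategy consists of $N$ numbers $X(s)$. Whether it is dynamic depends only on their relative order, ties included. Fix such an order. The viable strategies inducing it are the solutions of a system of strict and non-strict difference constraints on $N$ unknowns, whose constants are $0$ or entries of $\delta$. Such a system is solvable iff each simple cycle of its digraph has non-negative weight, and positive weight if it contains a strict inequality. The weight of a simple cycle is $z\cdot\delta$ for a test $z$ that does not depend on the weights.
\end{IEEEproof}

We now replace the weights by short integers that preserve these signs. This idea is due to Frank and Tardos \cite{FT}; in polynomial space, exhaustive search can take the place of their algorithm.

\begin{thm}\label{thm:real}
Given an oracle for the outcomes of tests, CSTN-DC with arbitrary real weights can be decided in space polynomial in $|\T|+|\C|$.
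\end{thm}
\begin{IEEEproof}
For each test $z$, impose on $x\in\mathbb R^m$ the condition $z\cdot x\ge1$, $z\cdot x=0$ or $z\cdot x\le-1$, according to its outcome. This polyhedron contains a large multiple of $\delta$. Apply Cramer's rule on a minimal face and clear the common denominator. This yields an integer vector $\delta'$ with the same outcomes as $\delta$ and with entries of absolute value at most $m!\,N^m$.

These entries, like the tests, have polynomially many bits. So we can find such a $\delta'$ in polynomial space, by trying all candidates against all tests. By Lemma~\ref{lem:sign}, it remains to run the algorithm of \cite{CR} with weights $\delta'$.
\end{IEEEproof}

\subsection{Boundedly many edges}

\begin{thm}\label{thm:edges}
For each fixed $c$, CSTN-DC is in P on networks whose constraint graph has at most $c$ edges.
\end{thm}
\begin{IEEEproof}
Let $\Pv_0$ be the set of variables observed by isolated tasks. For an assignment $h$ to $\Pv_0$, form $\Gamma_h$ by deleting the isolated tasks, dropping the constraints whose label is inconsistent with $h$, and erasing the literals on $\Pv_0$ from the other labels. Then $\Gamma$ is DC iff every $\Gamma_h$ is. In one direction, restrict the strategy; in the other, execute the isolated tasks before all the others.

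Each $\Gamma_h$ has at most $2c$ tasks and $4^c$ scenarios. In a scenario, only a tightest binding constraint on each ordered pair of adjacent tasks matters. So $\Gamma_h$ has the same viable strategies as a network formed by at most $r=2c\,4^c$ of its constraints.

Hence $\Gamma$ fails to be DC iff it has a set of at most $r$ constraints with two properties: their literals on $\Pv_0$ are jointly consistent, and after erasing these literals they form a non-DC network on the non-isolated tasks. There are polynomially many sets to try. Each gives a network with boundedly many tasks and constraints. By Lemma~\ref{lem:sign}, it is decided by boundedly many tests and a fixed finite table.
\end{IEEEproof}

\section{The classification}\label{sec:class}

\begin{thm}[Trichotomy]\label{thm:tri}
For all $\kappa$, $L$ and $\Delta$, the problem CSTN-DC$(\kappa,L,\Delta)$ is:
\begin{enumerate}
\item[(i)] in P, if $\kappa=1$, or $L=0$, or $(\kappa,L)=(2,1)$, or $\Delta$ has no negative element;
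\item[(ii)] PSPACE-complete, if (i) does not apply and $\Delta$ contains $a>0$ and $-b<0$ such that $\kappa\ge3$ or $a<b$;
\item[(iii)] coNP-complete in all other cases.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
If $\kappa=1$ or no weight is negative, execute every task at time $0$. If $L=0$, the network is an STN. Theorem~\ref{thm:P} completes (i).

Outside (i), $\Delta$ has a negative element, and either $\kappa\ge3$ and $L\ge1$, or $\kappa=2$ and $L\ge2$. Part (ii) follows from Theorem~\ref{thm:small}(a,b) and the upper bound of \cite{CR}. In the remaining cases one of the hypotheses of Theorem~\ref{thm:coNP} holds, and Theorem~\ref{thm:small}(c) gives hardness.
\end{IEEEproof}

\begin{thm}[Dichotomy for constraint graphs]\label{thm:dich}
Let $\G$ be a class of graphs closed under subgraphs. On networks with constraint graph in $\G$, CSTN-DC is in P if the graphs of $\G$ have a bounded number of edges. Otherwise it is PSPACE-complete, even for labels of at most two literals.
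\end{thm}
\begin{IEEEproof}
The first part is Theorem~\ref{thm:edges}. A graph containing neither a star nor a matching with $r$ edges has fewer than $2r^2$ edges, because the ends of a maximal matching cover all edges. So in the unbounded case $\G$ contains all stars or all perfect matchings. Apply Theorem~\ref{thm:star}, or Theorem~\ref{thm:small}(b) with $a=1$ and $b=2$, together with the upper bound of \cite{CR}.
\end{IEEEproof}

\section{Conclusion}

Cairo and Rizzi remarked that the topology of a network has little to do with the hardness of CSTN-DC. Theorem~\ref{thm:dich} makes this exact, and the gates explain why: observations carry constraints between components that share no edge. Theorem~\ref{thm:tri} identifies what PSPACE-hardness does need, namely a \gBack{} gate together with the \gMax{} and \gIf{} gates. Whenever the restrictions exclude these, the problem lies in coNP.

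We have not classified every combination of a graph class with a restriction on labels or weights. For single-literal labels and free weights, the subgraph-closed classes left undecided are those in which arbitrarily large matchings occur alongside a bounded, non-zero number of edges in larger components. Stars with a fixed finite set of weights are also open, since Theorem~\ref{thm:star} uses exponentially large ones. Finally, our gates rely on arbitrarily short positive reaction times, as the standard semantics allows. The classification may be different when a minimum reaction time is prescribed, as in \cite{CoR}.

\end{document}
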